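\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Exact containment of Bernoulli actions in free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'{e}rt and Weiss proved that a free probability measure preserving action
of a countable group simulates the local statistics of any factor of i.i.d.\
with arbitrarily small error. We show that, for every group, the error can be
made zero for all factors of full support, hence for a generic factor, and for
all finitary factors that read each random label finitely many times.

For amenable groups the error can always be made zero, even when finitely many
given sets have to be kept fixed. We prove that this relative statement
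characterizes amenability.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable infinite group and let $f$ be a probability measure
preserving (p.m.p.) action of $\Gamma$ on a standard Borel probability space
$(X,\mu)$. We write $\gamma x$ for the image of $x$ under $\gamma$. An action
$g$ on $(Y,\nu)$ is \emph{weakly contained} in $f$, in the sense of Kechris
\cite{kechris}, if for any Borel sets $Y_1,\ldots,Y_n\subseteq Y$, any finite
$S\subseteq\Gamma$ and any $\varepsilon>0$ one can find Borel sets
$X_1,\ldots,X_n\subseteq X$ with
\begin{equation}
|\mu(\gamma X_i\cap X_j)-\nu(\gamma Y_i\cap Y_j)|\leq\varepsilon
\quad(1\leq i,j\leq n,\ \gamma\in S).\label{wc}
\end{equation}

Ab\'{e}rt and Weiss \cite{AW} showed that if $f$ is free, then it weakly
contains all Bernoulli actions. Tucker-Drob \cite{TD} extended this to the
product of $f$ with a Bernoulli action, Seward \cite{seward} obtained almost
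Bernoulli generating partitions, and Bernshteyn \cite{pointwise} proved
pointwise versions. All these results allow a positive error. We study when
one can take $\varepsilon=0$.

By a \emph{process} we mean a random element $Z$ of $K^\Gamma$ whose law is
invariant under the shift $(\gamma z)(\delta)=z(\delta\gamma)$. A Borel map
$\phi:X\to K$ defines the process $(\phi(\gamma x))_{\gamma\in\Gamma}$. For a
finite alphabet $K$, we say that $f$ \emph{exactly contains} $Z$ if for every
finite $F\subseteq\Gamma$ there is a Borel map $\phi:X\to K$ such that
$(\phi(\gamma x))_{\gamma\in F}$ and $(Z_\gamma)_{\gamma\in F}$ have the same
distribution.

Let $\Omega=[0,1]^\Gamma$ carry the product Lebesgue measure $\lambda$. A
\emph{factor of i.i.d.} is a process $Z_\gamma=\psi(\gamma\omega)$, where $\psi$
is a Borel map on $\Omega$. Suppose that there is a Borel map $C$ from $\Omega$
to the subsets of $\Gamma$ such that
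\begin{equation}
\omega'=\omega\text{ on }C(\omega)\quad\Longrightarrow\quad
C(\omega')=C(\omega)\text{ and }\psi(\omega')=\psi(\omega).\label{stop}
\end{equation}
We then say that the site $w\in\Gamma$ \emph{reads} the sites in
$C_w(\omega)=C(w\omega)w$. The factor is \emph{locally finite} if $C$ can be
chosen so that, almost surely, every site reads finitely many sites and is read
by finitely many sites. The expected number of readers of a site equals
$\EE|C|$. So all finitary factors of finite expected coding volume are locally
finite. The random greedy maximal independent set of a Cayley graph is an
example.

A symbol $0\in K$ is \emph{safe} for a process if a finite pattern of positive
probability keeps positive probability when any of its entries are replaced by
$0$. In a process of full support every symbol is safe.

Our main result is as follows.

\begin{theorem}\label{main}
Let $f$ be a free p.m.p.\ action of a countable infinite group $\Gamma$ and let
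$Z$ be a factor of i.i.d.\ with a finite alphabet. Then $f$ exactly contains
$Z$ in each of the following cases:\newline
1) $Z$ is locally finite;\newline
2) $Z$ has full support or, more generally, a safe symbol;\newline
3) $\Gamma$ is amenable.
\end{theorem}

For $\Gamma=\mathbb{Z}$, a mixing Markov chain is a factor of i.i.d. Thus we
recover the fact that every aperiodic transformation has a partition with the
transition probabilities of a prescribed finite mixing chain. This belongs to
the theory of prescribed marginals of Grillenberger and Krengel \cite{GK},
Kieffer \cite{kieffer}, and Alpern and Prasad \cite{AP}. For general groups,
applying Theorem \ref{main} to $\psi=(1_{Y_1},\ldots,1_{Y_n})$ gives the
following sharpening of the theorem of Ab\'{e}rt and Weiss.

\begin{corollary}\label{generic}
Let $g$ be a nontrivial Bernoulli action of $\Gamma$. One can achieve
(\ref{wc}) with $\varepsilon=0$, for every free $f$ and every finite $S$,
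whenever the $Y_i$ depend on finitely many coordinates, and also for a dense
$G_\delta$ set of tuples $(Y_1,\ldots,Y_n)$ in the measure algebra. If $\Gamma$
is amenable, one can achieve it for all tuples.
\end{corollary}

Exact containment preserves forbidden patterns, so Theorem \ref{main} also
produces measurable solutions of locally checkable labeling problems.
Bernshteyn \cite{distributed} obtains such solutions, without prescribed
statistics, from randomized local algorithms of sublogarithmic running time.
The question of when factor of i.i.d.\ solutions give measurable ones is
discussed in \cite{BBLW}. Some hypothesis is necessary. Kun
\cite[Corollary 1.6]{kun} found a free p.m.p.\ action of
$(\mathbb{Z}/2\mathbb{Z})^{\ast4}$ with no measurable balanced orientation,
although the Bernoulli action has one.

Case 2) of Theorem \ref{main} comes from a general fact about weak containment.

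\begin{theorem}\label{safe}
Let $f$ be a free p.m.p.\ action of $\Gamma$ and let $Z$ be a process with a
finite alphabet and a safe symbol. If $f$ weakly contains the shift action with
the law of $Z$, then $f$ exactly contains $Z$.
\end{theorem}

Case 3) comes from a relative statement, which is the theorem of Tucker-Drob
with no error and with a given partition of $X$ held fixed. For this statement
we determine precisely the groups for which it holds.

\begin{theorem}\label{dichotomy}
For a countable infinite group $\Gamma$ the following are equivalent:\newline
1) $\Gamma$ is amenable;\newline
2) for every free p.m.p.\ action of $\Gamma$ on $(X,\mu)$, all Borel maps
$\xi:X\to J$ and $\psi:X\times\Omega\to K$ into finite sets, and every finite
$F\subseteq\Gamma$, there is a Borel map $\phi:X\to K$ such that
\[
\bigl(\xi(\gamma x),\phi(\gamma x)\bigr)_{\gamma\in F}\quad\text{and}\quad
\bigl(\xi(\gamma x),\psi(\gamma x,\gamma\omega)\bigr)_{\gamma\in F}
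\]
have the same distribution.
\end{theorem}

Our counterexample for non-amenable groups uses the fixed partition $\xi$ in an
essential way. We do not know whether every non-amenable group has a free
p.m.p.\ action that fails to exactly contain some factor of i.i.d.\ with a
finite alphabet.\bigskip

Section \ref{finitary} treats locally finite factors. Section \ref{symbols}
contains the proofs of Theorem \ref{safe} and Corollary \ref{generic}. The two
directions of Theorem \ref{dichotomy} are proved in Sections \ref{amenable}
and \ref{forests}.

\section{Exact containment of locally finite factors}\label{finitary}

After discarding a null set, we may assume that free actions are free at every
point. As $\Gamma$ is infinite, their invariant measures have no atoms. We
always assume $e\in F$.

By \cite{KST}, a Borel graph with all degrees less than $N$ has a proper Borel
coloring with $N$ colors. Call $A\subseteq X$ \emph{$F$-sparse} if no set $Fx$
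contains two points of $A$. It follows that the space of a free action can be
partitioned into $|FF^{-1}|$ Borel $F$-sparse sets.

\begin{lemma}\label{lyapunov}
Let $\Gamma$ act freely on $(X,\mu)$ and let $F_1,F_2,\ldots$ be finite subsets
of $\Gamma$. There are Borel maps $\beta_k:X\to[0,1]$ such that the random
variables $\beta_k(\gamma x)$, for $k\geq1$ and $\gamma\in F_k$, are independent
and uniform.
\end{lemma}

\noindent\textbf{Proof.} We produce the binary digits of all the $\beta_k$ one
at a time. It is enough to show that for finite $F$ and a Borel map $\xi$ from
$X$ to a finite set, there is $\beta:X\to\{\pm1\}$ such that the
$\beta(\gamma x)$, $\gamma\in F$, are independent uniform signs, jointly
independent of $\xi(x)$. Equivalently, we need
\begin{equation}
\int_{\{\xi=j\}}\prod_{\delta\in D}\beta(\delta x)\,d\mu(x)=0
\quad\text{for all $j$ and all }\emptyset\neq D\subseteq F.\label{walsh}
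\end{equation}

Partition $X$ into $F$-sparse sets $A_1,\ldots,A_N$. For $\gamma\in D$ let
$B(j,D,\gamma,i)$ consist of those $x$ for which $\xi(x)=j$, $\gamma x\in A_i$,
and $\delta x\in A_1\cup\cdots\cup A_{i-1}$ for all other $\delta\in D$. For
fixed $j$ and $D$, these sets partition $\{\xi=j\}$.

Suppose that $\beta$ is defined on $A_1\cup\cdots\cup A_{i-1}$. Each triple
$(j,D,\gamma)$ gives a non-atomic signed measure on $A_i$, namely
\[
A\mapsto\int_{B(j,D,\gamma,i)\cap\gamma^{-1}A}\
\prod_{\delta\in D\setminus\{\gamma\}}\beta(\delta x)\,d\mu(x).
\]
By Lyapunov's convexity theorem \cite[Theorem 5.5]{rudin}, some Borel
$A\subseteq A_i$ receives half of the total mass of each of these finitely many
measures. Put $\beta=1$ on $A$ and $\beta=-1$ on $A_i\setminus A$. Then every set
$B(j,D,\gamma,i)$ contributes zero to (\ref{walsh}). $\square$\bigskip

A \emph{block map} with finite window $W$ is an equivariant Borel map between
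shift spaces whose output at $\gamma$ depends only on the input on $W\gamma$.
Lemma \ref{lyapunov} settles Theorem \ref{main} for images of i.i.d.\ processes
under block maps. To go further, we arrange the randomness in layers, each used
through a finite window only. Sites involved in long computations are frozen
and left to deeper layers. Freezing is familiar from algorithmic forms of the
Local Lemma and is used in \cite{distributed}.

Fix a locally finite factor $Z$ and a finite symmetric set $L\ni e$. A site $w$
is \emph{$L$-good} if $C_w(\omega)\subseteq Lw$, and \emph{$L$-bad} otherwise.
By (\ref{stop}), the labels on $Lw$ decide whether $w$ is good, and if it is,
they determine $C_w$ and $Z_w$. A site is \emph{$L$-frozen} if some $L$-bad site
reads it. Local finiteness gives
\[
q_L=\PP(e\text{ is $L$-frozen})\to0\quad\text{as }L\uparrow\Gamma.
\]
Define the process $Y^L=Y^L(\omega)$ by
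\[
Y^L_v=\bigl(\omega(v),\ 1_{\{v\text{ is $L$-frozen}\}},\ Z_v\bigr).
\]
If $L\subseteq L'$, then $Y^L$ is the image of $Y^{L'}$ under a block map.
Indeed, $v$ is $L$-frozen if and only if it is $L'$-frozen or is read by a site
of $L'v$ that is $L'$-good and $L$-bad.

\begin{lemma}\label{sweep}
For every $L$ and $\varepsilon>0$ there are $L'\supseteq L$ and block maps
$\Lambda$ and $c$ with the following property. If $U$ has law $\lambda$ and is
independent of $Y^{L'}$, then $\Lambda(U,Y^{L'})$ has the law of $Y^L$, and
\[
\PP\bigl(\Lambda(U,Y^{L'})_e\neq c(U)_e\bigr)<\varepsilon.
\]
\end{lemma}

\noindent\textbf{Proof.} The last two coordinates of $Y^L_e$ take finitely many
values. So there are a finite set $W$ and a Borel function $c_0$ with
$\PP(Y^L_e\neq c_0(\omega|_W))<\varepsilon/2$. Choose $L'$ and then an integer
$N$ so that
\[
|W|\bigl(2q_{L'}+|L'L'|/N\bigr)<\varepsilon/2.
\]
Below, good, bad and frozen refer to $L'$. From $U_v$ we extract a uniform spare
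label $\alpha(v)\in[0,1]$ and an independent uniform time
$\tau(v)\in\{1,\ldots,N\}$.

Let $\omega^v$ be $\omega$ with $\omega(v)$ replaced by $\alpha(v)$. The
\emph{update at $v$} exchanges $\omega(v)$ and $\alpha(v)$ if $v$ is frozen in
neither $\omega$ nor $\omega^v$, and does nothing otherwise. The condition is
invariant under the exchange, so the update preserves the law
$\lambda\times\lambda$ of $(\omega,\alpha)$. It is rejected with probability at
most $2q_{L'}$.

We claim that the exchange takes place if and only if
\begin{equation}
\text{$v$ is not frozen in $\omega$, and all good sites of $L'v$ stay good in
$\omega^v$.}\label{local}
\end{equation}
Suppose that $v$ is not frozen in $\omega$. No bad site reads $v$, so by
(\ref{stop}) bad sites keep their reading sets and their $Z$-values. Good sites
outside $L'v$ stay good. If those in $L'v$ stay good too, then the frozen set is
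unchanged and the exchange takes place. If a good site turns bad, then by
(\ref{stop}) it reads $v$ in $\omega^v$, so $v$ is frozen in $\omega^v$. This
proves the claim.

Now let $I\subseteq\Gamma$ be such that $v'\notin L'L'v$ for distinct
$v,v'\in I$. Perform simultaneously all exchanges at $v\in I$ that are permitted
by (\ref{local}). A bad site reads no exchanged label, and each set $L'w$
contains at most one site of $I$. Hence the bad sites, their reading sets and
their $Z$-values are unchanged, and so is the frozen set. The same holds if we
perform only some of these exchanges, so they do not affect each other's
conditions (\ref{local}). On any finite set of coordinates, the simultaneous
update therefore agrees with a finite composition of single updates. So it
preserves $\lambda\times\lambda$.

For $t=1,\ldots,N$ in turn, update in this way all $v$ such that $\tau(v)=t$ and
no other site of $L'L'v$ has time $t$. Given $\tau$, each step preserves
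$\lambda\times\lambda$. Thus the final labeling $\omega'$ has law $\lambda$.
Each site is updated at most once, so for the original spare labels we have
\[
\PP(\omega'(v)\neq\alpha(v))\leq2q_{L'}+|L'L'|/N.
\]

By (\ref{local}), $\omega'$ is obtained from $(U,Y^{L'}(\omega))$ by a block
map. So is $Y^{L'}(\omega')$: the frozen set and the $Z$-values at bad sites are
the old ones, and the $Z$-values at good sites are computed locally. Hence
$Y^L(\omega')=\Lambda(U,Y^{L'}(\omega))$ for a block map $\Lambda$. Let $c$ be
the block map with $c(U)_e=c_0(\alpha|_W)$. The choices of $W$, $L'$ and $N$
give the required bound. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{main}, case 1).} Put $F_0=F$ and
$L_0=\{e\}$. For $k\geq1$ apply Lemma \ref{sweep} to $L_{k-1}$ with
$\varepsilon=2^{-k}/|F_{k-1}|$. This gives $L_k$ and block maps $\Lambda_k,c_k$
with a common window $W_k\ni e$. Put $F_k=W_kF_{k-1}$.

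Let $\omega,U^1,U^2,\ldots$ be independent with law $\lambda$, and define
\begin{align*}
P^n&=\Lambda_1\bigl(U^1,\ldots\Lambda_{n-1}(U^{n-1},
\Lambda_n(U^n,Y^{L_n}(\omega)))\ldots\bigr),\\
Q^n&=\Lambda_1\bigl(U^1,\ldots\Lambda_{n-1}(U^{n-1},c_n(U^n))\ldots\bigr).
\end{align*}
Each $P^n$ has the law of $Y^{L_0}$, and $\PP(P^n|_F\neq Q^n|_F)<2^{-n}$. The
process $\Lambda_{n+1}(U^{n+1},Y^{L_{n+1}})$ has the law of $Y^{L_n}$ and is
independent of $U^1,\ldots,U^n$. So $(P^{n+1},Q^n)$ has the same law as
$(P^n,Q^n)$, and
\[
\PP(Q^{n+1}|_F\neq Q^n|_F)<2^{-n-1}+2^{-n}.
\]
Thus $Q^n|_F$ is almost surely eventually constant, and its limit has the law of
$Y^{L_0}|_F$.

Now $Q^n|_F$ depends only on the variables $U^k_\gamma$ with $k\leq n$ and
$\gamma\in F_k$. Take the maps $\beta_k$ of Lemma \ref{lyapunov}, and let
$\phi_n(x)$ be the third coordinate of $Q^n_e$, evaluated at
$U^k_\gamma=\beta_k(\gamma x)$. By equivariance, the whole array
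$(\phi_n(\gamma x))_{n\geq1,\,\gamma\in F}$ has the law of the array of third
coordinates of the $Q^n_\gamma$. Hence $\phi=\lim\phi_n$ exists almost
everywhere, and $(\phi(\gamma x))_{\gamma\in F}$ has the law of $Z|_F$.
$\square$\bigskip

The invariance of $\mu$ played no role in this section. Case 1) holds for any
free Borel action and any non-atomic Borel probability measure.

\section{Safe symbols and generic partitions}\label{symbols}

In this section we start from an approximate simulation and correct it on a
small set. We use the following form of weak containment \cite[Lemma 8]{AW}: if
$f$ weakly contains $g$, then every process with a finite alphabet defined by a
map on the space of $g$ is a limit in law of processes defined by maps on
$X$.\bigskip

\noindent\textbf{Proof of Theorem \ref{safe}.} Let $0\in K$ be safe, let
$W=FF^{-1}$, and let $\mathcal{A}\subseteq K^W$ be the set of patterns that have
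positive probability for $Z$. Call $\phi:X\to K$ \emph{legal} if its pattern
$(\phi(wx))_{w\in W}$ lies in $\mathcal{A}$ for almost every $x$. Write
$p(\phi),p(Z)\in\mathbb{R}^{K^F}$ for the distributions on $F$.

A \emph{move} is a pair $(u,u')$ of patterns in $\mathcal{A}$ that agree off
$e$. For $\gamma\in F$ let $u_\gamma\in K^F$ be the pattern
$\delta\mapsto u(\delta\gamma^{-1})$, and set
\[
v(u,u')=\sum_{\gamma\in F}\bigl(1_{u'_\gamma}-1_{u_\gamma}\bigr)
\in\mathbb{R}^{K^F}.
\]
Suppose that $(u_j,u_j')$ are moves, that the sets $A_j$ are disjoint with
$F$-sparse union, and that $\phi$ has pattern $u_j$ at the points of $A_j$. Give
each $A_j$ the new color $u_j'(e)$. Every window $Fx$ contains at most one
recolored point, so by invariance of $\mu$ the vector $p(\phi)$ changes by
exactly
\begin{equation}
\sum_j\mu(A_j)\,v(u_j,u_j').\label{change}
\end{equation}

Let $\mathcal{L}$ be the linear span of the vectors $v(u,u')$. Since
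$v(u',u)=-v(u,u')$, there is a constant $M$ such that each $q\in\mathcal{L}$ is a
nonnegative combination of these vectors with coefficient sum at most $M\|q\|$.

If $\phi$ is legal, partition $X$ into $F$-sparse sets and color them $0$ one
after another. Legality is preserved because $0$ is safe. So (\ref{change})
gives $p(\phi)-p(0)\in\mathcal{L}$, where $0$ denotes the constant map. The same
argument applies to $Z$, realized on a free action by taking a product with $f$.
Thus $p(Z)-p(\phi)\in\mathcal{L}$ for all legal $\phi$.

Choose maps $\phi_n$ whose distributions on $W$ converge to that of $Z$. The set
$B_n$ of points whose pattern is not in $\mathcal{A}$ has measure tending to
zero. Redefining $\phi_n$ to be $0$ on $WB_n$ makes it legal and preserves the
convergence.

Let $a>0$ be the least probability of a pattern in $\mathcal{A}$. For large $n$,
every pattern in $\mathcal{A}$ occurs in $\phi_n$ on a set of measure at least
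$a/2$, and
\[
p(Z)-p(\phi_n)=\sum_jt_j\,v(u_j,u_j'),\qquad t_j\geq0,\quad
\sum_jt_j\leq\frac{a}{4|W|}.
\]
We choose sets $A_j$ of measure $t_j$ successively. The points with pattern
$u_j$ outside $W\bigcup_{i<j}A_i$ have measure at least $a/4$. They contain an
$F$-sparse set of measure at least $a/(4|W|)$, and we take $A_j$ inside it. The
$A_j$ are disjoint and their union is $F$-sparse. By (\ref{change}), the
recolored map has distribution $p(Z)$ on $F$. $\square$\bigskip

Together with \cite[Theorem 1]{AW}, this proves case 2) of Theorem
\ref{main}.\bigskip

\noindent\textbf{Proof of Corollary \ref{generic}.} The action $g$ is free and
is a coordinatewise factor of $\Omega$. Identify a tuple of sets with a map
$\psi:Y\to\{0,1\}^n$. The assertions on finitely many coordinates and on
amenable groups are instances of cases 1) and 3) of Theorem \ref{main}.

For a fixed pattern $u$ on a finite set $F$, the maps $\psi$ in which $u$ has
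positive probability form an open set. This set is dense, since we can paint $u$
on $Fy$ for all $y$ in a small set of positive measure whose $F$-translates are
disjoint. So the maps of full support form a dense $G_\delta$ set, and case 2)
applies to them. $\square$

\section{Amenable groups and Bernoulli extensions}\label{amenable}

We need Marton's inequality \cite{marton}. If $P$ is a product measure on a
product of $m$ finite sets and $Q$ is another probability measure there, then
$P$ and $Q$ have a coupling with expected Hamming distance at most
$\sqrt{mD(Q\|P)/2}$, where $D(Q\|P)$ is the relative entropy.

Let $V$ have law $P$ and let $\Theta$ be a random variable on the same space
with at most $\exp(h)$ values. Apply the inequality to the conditional laws of
$V$ given $\Theta$. Their mean relative entropy is the mutual information of $V$
and $\Theta$, which is at most $h$. By Jensen's inequality we obtain, on an
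extension of the probability space, a copy $V'$ of $V$ such that
\begin{equation}
V'\text{ is independent of }\Theta\quad\text{and}\quad
\EE\operatorname{dist}(V,V')\leq\sqrt{mh/2}.\label{coupling}
\end{equation}

Let $\widetilde\mu=\mu\times\lambda$. We regard maps on $X$ as maps on
$X\times\Omega$ as well.

\begin{lemma}\label{step}
Let $\Gamma$ be amenable, let $X,\xi,\psi,F$ be as in Theorem \ref{dichotomy}
and let $\varepsilon>0$. There are Borel maps $\psi':X\times\Omega\to K$ and
$c:X\to K$ such that $(\xi,\psi')$ and $(\xi,\psi)$ have the same distribution
on $F$, and $\widetilde\mu(\psi'\neq c)<\varepsilon$.
\end{lemma}

\noindent\textbf{Proof.} Choose $\psi_0$ with
$\widetilde\mu(\psi\neq\psi_0)<\varepsilon/2$ that depends only on $x$ and on
finitely many binary digits of the labels in a finite set $W$.

By Ornstein and Weiss \cite{OW}, the orbit relation is, up to a null set, an
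increasing union of Borel equivalence relations with finite classes. Take one of
them and write $T(x)$ for the class of $x$. For a class $T$ let
\[
\partial T=\{y\in T\mid FF^{-1}y\not\subseteq T\}.
\]
For $z\in K^T$ let $\Theta_T(z)$ record the restriction of $z$ to $\partial T$
and, for each pattern in $(J\times K)^F$, the number of $y$ with $Fy\subseteq T$
at which $(\xi,z)$ shows that pattern. Then $\Theta_T$ has at most $\exp(h_T)$
values, where
\[
h_T=|\partial T|\log|K|+|J\times K|^{|F|}\log(|T|+1).
\]
Along the increasing union, $|T(x)|\to\infty$ and
\[
\int\frac{|\partial T(x)|}{|T(x)|}\,d\mu=\mu\{x\mid x\in\partial T(x)\}\to0.
\]
So we can choose the relation such that
\begin{equation}
|W|^{3/2}\int\sqrt{h_{T(x)}/|T(x)|}\ d\mu<\varepsilon/2.\label{small}
\end{equation}

Fix a class $T=Rx$, where $R\subseteq\Gamma$ and $x$ is the least point of $T$
in a Borel linear order. For random $\omega$, define $Z_T\in K^T$ by
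$Z_T(\gamma x)=\psi(\gamma x,\gamma\omega)$, and put $\Theta=\Theta_T(Z_T)$. The
corresponding configuration for $\psi_0$ is a function $z(V)$ of the truncated
labels $V$ on $WR$. Each label influences at most $|W|$ of its entries. Let
$d_T=\EE\operatorname{dist}(Z_T,z(V))$. With $V'$ as in (\ref{coupling}),
\begin{equation}
\EE\operatorname{dist}(Z_T,z(V'))\leq d_T+|W|^{3/2}\sqrt{|T|h_T}.\label{tile}
\end{equation}
The configuration $Z_T$ belongs to the fiber $\Theta_T^{-1}(\Theta)$, and $V'$
is independent of $\Theta$. Hence there is a deterministic $c_T\in K^T$ whose
expected distance from this fiber is at most the right side of (\ref{tile}).

Take for $c_T$ the lexicographically first minimizer of the expected distance,
and let $Z_T'$ be the first point of the fiber nearest to $c_T$. These choices
are Borel. For $\gamma\in R$ put
\[
c(\gamma x)=c_T(\gamma x),\qquad\psi'(\gamma x,\gamma\omega)=Z'_T(\gamma x).
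\]
Averaging (\ref{tile}) over the classes and using (\ref{small}) gives
$\widetilde\mu(\psi'\neq c)<\varepsilon$.

If $Fy$ is not contained in $T(y)$, then each point of $Fy$ lies in the boundary
of its own class, so the pattern at $y$ is unchanged. Among the other points of
a class, the number of occurrences of each pattern is unchanged by the
definition of $\Theta_T$. By invariance of $\widetilde\mu$, the distribution on
$F$ is unchanged. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{dichotomy}, 1) implies 2).} Put
$\psi^0=\psi$. Obtain $\psi^n$ and $c_n$ by applying Lemma \ref{step} to
$\psi^{n-1}$, with $\varepsilon=2^{-n}$ and with $(\xi,c_1,\ldots,c_{n-1})$ in
place of $\xi$. For $n\geq2$,
\[
\widetilde\mu(\psi^n\neq c_{n-1})=\widetilde\mu(\psi^{n-1}\neq c_{n-1})
<2^{-n+1},
\]
so $\mu(c_n\neq c_{n-1})<3\cdot2^{-n}$. Thus $c_n$ converges almost everywhere
to some $\phi:X\to K$, and $\widetilde\mu(\psi^n\neq\phi)\to0$. All the pairs
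$(\xi,\psi^n)$ have the distribution of $(\xi,\psi)$ on $F$, and hence so does
$(\xi,\phi)$. $\square$\bigskip

Taking $\xi$ constant and $\psi$ a function of $\omega$ gives case 3), which
completes the proof of Theorem \ref{main}.

\section{Non-amenable groups and flows on forests}\label{forests}

Let $\Gamma$ be non-amenable. We construct a flow problem that has no solution
on a free action, but has one on its product with a Bernoulli action. The idea
of excluding flows by adding potentials along an inverse limit is due to Kun
\cite{kun}. Here the potentials are added by extensions of the action, which are
available for any group.

Thom \cite[Corollary 2]{thom} showed that a finitely generated non-amenable
group has Cayley graphs whose free minimal spanning forests have arbitrarily
large expected degree. Apply this to a subgroup of $\Gamma$, take independent
copies on its cosets, and take the product with a free action. We get a finite
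symmetric set $S\subseteq\Gamma$, a free p.m.p.\ action on $X_0$, and an acyclic
Borel graph $G$ of average degree greater than $6$ whose edges have the form
$\{x,sx\}$ with $s\in S$.

Repeatedly delete all edges at vertices of degree at most $3$. Each vertex is
responsible for at most three deletions, so the average degree drops by at most
$6$. We may therefore assume that all degrees are $0$ or at least $4$, and that
the set $V$ of non-isolated vertices has positive measure.

Choose $t\in S$ and a set $A_0$ of measure $a>0$ such that
$A_0\cap tA_0=\emptyset$ and $\{x,tx\}\in G$ for all $x\in A_0$. Let $H$ be $G$
with these edges removed. Every vertex of $V$ has degree at least $3$ in $H$. We
use the same letters for the lifts of these objects to extensions of $X_0$.

A \emph{flow} is a bounded Borel antisymmetric function $\theta$ on the directed
edges of $H$. Its divergence is $\dv\theta(x)=\sum_y\theta(x,y)$. For
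$A\subseteq A_0$ and $\eta:A\to\{\pm1\}$, define $\rho_\eta$ by
\[
\rho_\eta(x)=\eta(x),\qquad\rho_\eta(tx)=-\eta(x)\qquad(x\in A),
\]
and $\rho_\eta=0$ elsewhere.

\begin{lemma}\label{noflow}
There are a p.m.p.\ extension $(X,\mu)$ of $X_0$ and a Borel set
$A\subseteq A_0$ in $X$ such that for no Borel $\eta:A\to\{\pm1\}$ is
$\rho_\eta$ almost everywhere the divergence of a flow.
\end{lemma}

\noindent\textbf{Proof.} We define extensions
$X_0\leftarrow X_1\leftarrow\cdots$. At stage $n$ we are given a Borel function
$g_n:X_{n-1}\to\{\pm1\}$. Let $m_n=2^{n+1}$. The space $X_n$ consists of the
pairs $(x,h)$, where $x\in X_{n-1}$ and $h:\Gamma x\to\mathbb{Z}/m_n\mathbb{Z}$
is constant along the edges of $H$ and satisfies
\[
h(ty)-h(y)=g_n(y)\qquad(y\in A_0\cap\Gamma x).
\]
The action is $\gamma(x,h)=(\gamma x,h)$. Since $G$ is acyclic, $h$ can be
prescribed freely at one point of each component of $G$, and is then determined.
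Choose these values independently and uniformly. The resulting law of $h$ does
not depend on the chosen points, so we obtain an invariant measure on $X_n$.

Let $h_n(x,h)\in\{0,\ldots,m_n-1\}$ represent $h(x)$. Given $x$, it is uniformly
distributed. Hence, for $y\in A_0$ in $X_n$, the equality of integers
\begin{equation}
h_n(ty)-h_n(y)=g_n(y)\label{potential}
\end{equation}
fails only on a set of measure $a/m_n$.

On each $X_n$ fix a countable family of $\{\pm1\}$-valued functions that is
dense in measure, and arrange that each member is used at some later stage. Let
$X$ be the inverse limit. Then the $g_n$ are dense among the $\{\pm1\}$-valued
functions on $X$. Let $A$ be the set of points of $A_0$ that satisfy
(\ref{potential}) for all $n$. We have $\mu(A)\geq a/2$.

Suppose that $\dv\theta=\rho_\eta$. As $h_n$ is bounded and constant along the
edges of $H$, invariance of $\mu$ and antisymmetry of $\theta$ give
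\[
0=\int h_n\dv\theta\,d\mu=\int_A\eta(x)\bigl(h_n(x)-h_n(tx)\bigr)\,d\mu
=-\int_A\eta g_n\,d\mu.
\]
Letting $g_n$ approach $\eta$ on $A$ yields $\mu(A)=0$, a contradiction.
$\square$\bigskip

Now let $\widetilde X=X\times\{\pm1\}^\Gamma$, with the diagonal action and the
product $\widetilde\mu$ of $\mu$ and the uniform measure. The involution
$\sigma(x,\omega)=(x,-\omega)$ commutes with the action. We call a function or a
flow \emph{odd} if composition with $\sigma$ changes its sign. Put
\[
\mathcal{E}(u)=\frac12\int\sum_{z':\,\{z,z'\}\in H}(u(z)-u(z'))^2
\,d\widetilde\mu(z).
\]

\begin{lemma}\label{gap}
If $u\in L^2(\widetilde X)$ is odd and vanishes off $V$, then
$\mathcal{E}(u)\geq\|u\|^2/6$.
\end{lemma}

\noindent\textbf{Proof.} Let $w$ be a square summable function on a tree with
bounded degrees, all at least $3$. Root the tree and sum the inequality
\[
(p-q)^2\geq(1-1/\sqrt2)\,p^2+(1-\sqrt2)\,q^2
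\]
over the edges, where $p$ and $q$ are the values of $w$ at the parent and the
child. This gives
\begin{equation}
\sum_{\{x,y\}}(w(x)-w(y))^2\geq(3-2\sqrt2)\sum_xw(x)^2
\geq\frac16\sum_xw(x)^2.\label{tree}
\end{equation}

View $\omega(\gamma)$ as a sign attached to the point $\gamma x$. Expand
$u(x,\cdot)$ in products of these signs, with coefficients $\widehat u(x,D)$
indexed by the finite sets $D\subseteq\Gamma x$. As $u$ is odd, only nonempty
$D$ occur. Apply Parseval's identity, and transport the term indexed by $(x,D)$
in equal parts to the points of $D$. We get
\begin{align*}
\|u\|^2&=\int\sum_{D\ni y}\frac1{|D|}\sum_{x\in\Gamma y}\widehat u(x,D)^2
\,d\mu(y),\\
\mathcal{E}(u)&=\int\sum_{D\ni y}\frac1{|D|}
\sum_{\{x,x'\}\in H,\ x\in\Gamma y}
\bigl(\widehat u(x,D)-\widehat u(x',D)\bigr)^2\,d\mu(y).
\end{align*}
Now apply (\ref{tree}) to $\widehat u(\cdot,D)$ on each component of $H$ in $V$.
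$\square$\bigskip

The next proof adapts the augmenting path method of Elek and Lippner \cite{EL}
and of Lyons and Nazarov \cite{LN}. The symmetry $\sigma$ lets us use Lemma
\ref{gap} in place of expansion of the whole action.

\begin{lemma}\label{flow}
For $x\in A$ let $\eta(x,\omega)=\omega(e)$. There is an integer valued flow
$\theta$ on $\widetilde X$ with $|\theta|\leq24$ and $\dv\theta=\rho_\eta$
almost everywhere.
\end{lemma}

\noindent\textbf{Proof.} The function $\rho=\rho_\eta$ is odd. Call an odd
integer valued flow $\theta$ \emph{admissible} if $|\theta|\leq24$ and
$\dv\theta(z)\in\{0,\rho(z)\}$ for all $z$. For such a flow put
\[
R_0=\{z\mid\rho(z)=1,\ \dv\theta(z)=0\}.
\]
Then $\dv\theta\neq\rho$ exactly on $R_0\cup\sigma R_0$. A directed edge is
\emph{open} if $\theta<24$ on it. An \emph{augmenting path} is a simple path of
open edges from $R_0$ to $\sigma R_0$. Since $\theta$ is odd, applying $\sigma$
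to an open path and reversing it gives an open path.

Let $\kappa=1/(48|S|)$. We claim that if there is no augmenting path of length
at most $2n$, then
\begin{equation}
\widetilde\mu(R_0)\leq(1+\kappa)^{-n}.\label{decay}
\end{equation}
Let $R_k$ be the set reached from $R_0$ by open paths of length at most $k$. For
$k\leq n$ the sets $R_k$ and $\sigma R_k$ are disjoint, since a common point
would give an augmenting path of length at most $2k$. Let
$b=\mathcal{E}(1_{R_k})$. This is the measure of the set of directed edges
leaving $R_k$. Let $b'$ be the measure of the open ones among them. Lemma
\ref{gap}, applied to $1_{R_k}-1_{\sigma R_k}$, gives
$4b\geq2\widetilde\mu(R_k)/6$. Therefore
\[
\widetilde\mu(R_k)\geq\int_{R_k}\dv\theta\,d\widetilde\mu\geq24(b-b')-24b'
\geq2\widetilde\mu(R_k)-48b'.
\]
So $b'\geq\widetilde\mu(R_k)/48$. The open edges leaving $R_k$ end in
$R_{k+1}\setminus R_k$, and degrees are at most $|S|$. Thus
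$\widetilde\mu(R_{k+1})\geq(1+\kappa)\widetilde\mu(R_k)$, and (\ref{decay})
follows.

Start from the zero flow. At stage $n\geq1$, color the unoriented $H$-paths in
$X$ of length at most $2n$ with finitely many colors, in a Borel way, so that
paths of the same color are disjoint. Lift this coloring to $\widetilde X$. Run
through the colors cyclically, infinitely many times. At each step, add one unit
of flow along all augmenting paths of the current color. The coloring is
$\sigma$-invariant, so admissibility is preserved.

A vertex is an endpoint of at most one augmentation. So each edge changes
finitely often during the stage, and the stage ends with an admissible flow that
has no augmenting path of length at most $2n$. By (\ref{decay}), the edges
changed in stage $n$ have measure at most $2n(1+\kappa)^{-n+1}$. This is
summable, so the flows converge almost everywhere. By (\ref{decay}) again, the
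limit has divergence $\rho$. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{dichotomy}, 2) implies 1).} Assume that
$\Gamma$ is not amenable, and take $X$ and $A$ from Lemma \ref{noflow}. The
action on $X$ is free, as it extends a free action. Let $\xi(x)$ record whether
$x\in A$ and for which $s\in S$ we have $\{x,sx\}\in H$. With the flow of Lemma
\ref{flow}, extended by zero off $H$, let
\[
\psi(z)=\bigl(\rho_\eta(z),\ (\theta(z,sz))_{s\in S}\bigr).
\]
This map takes finitely many values. We view it as a map on $X\times\Omega$,
since $\{\pm1\}^\Gamma$ is a factor of $\Omega$.

Put $F=S\cup\{e\}$. The following conditions are all determined by the patterns
of $(\xi,\psi)$ on $F$: the first coordinate has the form $\rho_\eta$ for some
$\eta:A\to\{\pm1\}$; the second is antisymmetric and supported on $H$; and the
divergence of the second equals the first. A map $\phi$ as in 2) would satisfy
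the same conditions almost everywhere on $X$. This contradicts Lemma
\ref{noflow}. $\square$

\end{document}
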